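\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Totally Geodesic Radon Transforms]{Sharp $L^p$--$L^q$ Estimates for Totally
Geodesic Radon Transforms in Hyperbolic Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairs $(p,q)$ for which the Radon transform over $k$-dimensional totally
geodesic submanifolds of the $n$-dimensional real hyperbolic space is bounded from
$L^p$ to $L^q$. The answer is obtained for every $1\le k\le n-1$, without symmetry
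assumptions on the functions, and includes the Lorentz space estimates at the critical
value of $p$. The same proof applies to the complex and quaternionic hyperbolic spaces.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_n$ be the $n$-dimensional real hyperbolic space and let $\Xi$ be the manifold of
its $k$-dimensional totally geodesic submanifolds, $1\le k\le n-1$. The totally geodesic
Radon transform assigns to a function $f$ on $X_n$ its integrals $Rf(\xi)$ over all
$\xi\in\Xi$. Both $X_n$ and $\Xi$ carry invariant measures, and one can ask for which
$p$ and $q$ the inequality
\begin{equation}\label{main}
\|Rf\|_{L^q(\Xi)}\le C\,\|f\|_{L^p(X_n)}
\end{equation}
is true. The study of this question was begun in 1981 by Strichartz \cite{Str}, who
proved \eqref{main} for some of the exponents. The Euclidean version was settled by
Oberlin and Stein \cite{OS}, Drury \cite{Dru}, and Christ \cite{Ch}. To our knowledge,
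the hyperbolic version has remained open.

We show that \eqref{main} holds if and only if
\begin{equation}\label{range}
1\le p<\frac{n-1}{k-1},\qquad p\le q\le (k+1)p,\qquad \frac np-\frac{n-k}q\le k .
\end{equation}
In the complex and quaternionic hyperbolic spaces the answer is the same, except for the
upper bound on $p$, which is always the ratio of the volume growth exponents of $X_n$
and $\xi$. We also determine what remains of \eqref{main} when $p$ equals this bound.

Several parts of the picture were known in the real case. The first condition in
\eqref{range} is the exact condition for the existence of $Rf$, and \eqref{main} holds
with $q=p$ in this range; see \cite{Str} and Berenstein and Rubin \cite{BeR}. In the
Klein model, \eqref{main} turns into a weighted inequality for the Euclidean $k$-plane
transform. The weights cancel at the single point $p=(n+1)/(k+1)$, $q=n+1$, where
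\eqref{main} therefore follows from the Euclidean theorem; see Drouot \cite{Dro} and
Rubin \cite{Ru}. Endpoint estimates for radial functions are due to Kumar and Ray
\cite{KR}. Weighted variants were recently studied by Datta, Deshmukh, and Kumar
\cite{DDK}.

The main new case is the side $q=(k+1)p$, $p>(n+1)/(k+1)$, of the region
\eqref{range}. On a compact part of $X_n$ it follows by interpolation with the trivial
$L^\infty$ bound. On the whole space no such bound exists, and we know of no earlier
estimate at any point of this side.

Our computation for zonal functions follows the treatment of horospherical transforms by Bray and Rubin
\cite{BR}. They write the transform of a zonal function as a fractional integral and
reach general functions through mean value operators. Their sharp condition on $p$ then
comes from H\"older's inequality with a power of a linear coordinate as the weight. We
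also use a weighted H\"older inequality, in two ways. For $q=p$, the weight is constant on horospheres, and we average
over all $\xi$ through one point. For $q=(k+1)p$, the weight is a power of a
Euclidean norm on the ambient space, chosen anew for every $\xi$ and $f$, and we replace the
one-point mean value formula by a formula for $k+1$ points. The argument succeeds because
the integrals of the relevant negative powers of these norms over $\xi$ are bounded
uniformly (Lemma \ref{L:weights}).

Some of the tools are borrowed. The use of a Blaschke--Petkantschin formula for
$k$-plane estimates is due to Drury \cite{Dru}. The norm is chosen by the extremal
principle of Lewis \cite{Le}. Lower bounds for integrals of determinants go back to
Busemann \cite{Bus}, and their relation to the measure of ellipsoids was developed by
Oberlin \cite{Ob} and Gressman \cite{Gr}. The argument for $q=p$ is in the spirit of
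Herz \cite{Her}, and its weak type version uses a splitting device of Bourgain
\cite{Bou}. We prove each of these tools in the form in which it is needed.

{\bf Plan of the paper.} Section 2 fixes the notation. In Section 3 we compute $Rf$ for
zonal $f$, derive the mean value formulas, and give the examples that restrict $p$ and
$q$. Section 4 contains the estimates. The main results are Theorems \ref{T:main} and
\ref{T:end}. Section 5 lists some remaining questions.

\section{Preliminaries}

\subsection{Basic Definitions}

Let $\F$ denote the real numbers, the complex numbers, or the quaternions, and let
$\delta=\dim_\R\F$. We regard $\F^{n+1}$, $n\ge2$, as a right vector space with basis
$e_0,\dots,e_n$, Euclidean norm $|x|$, and Hermitian form
\[
[x,y]=\bar x_0y_0-\bar x_1y_1-\dots-\bar x_ny_n .
\]
Subspaces and linear maps are understood over $\F$. The group of linear maps preserving
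this form is denoted by $G$.

From now on, $X_n$ is the hyperbolic space over $\F$, that is, the set of lines spanned
by vectors with $[x,x]>0$. A point of $X_n$ is represented by a vector with $[x,x]=1$,
which is unique up to a scalar of modulus one. The origin is $o=e_0$, and
$\cosh\dist(x,y)=|[x,y]|$. In the coordinates $x=(\sqrt{1+|u|^2},u)$, $u\in\F^n$, the
Riemannian measure is
\begin{equation}\label{vol}
dx=(1+|u|^2)^{(\delta-2)/2}\,du .
\end{equation}
We fix $1\le k\le n-1$ and put
\[
Q_n=\delta(n+1)-2,\qquad \gamma=Q_n-Q_k=\delta(n-k),\qquad p_*=Q_n/Q_k .
\]
The number $Q_k$ vanishes only for $\F=\R$, $k=1$, and then $p_*=\infty$. For $\F=\R$
we have $p_*=(n-1)/(k-1)$. In all cases $p_*>(n+1)/(k+1)$.

By \eqref{vol}, if $Q_n>0$, the ball $\{|x_0|\le t\}$ has measure comparable to
$t^{Q_n}$ for $t\ge2$. Moreover,
\begin{equation}\label{A}
A_n(s):=\int_{X_n}|x_0|^{-s}\,dx
=\pi^{\delta n/2}\,\frac{\Gamma((s-Q_n)/2)}{\Gamma((s+2-\delta)/2)},\qquad s>Q_n .
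\end{equation}
The same formulas hold on $X_k$.

For a square matrix $T$ over $\F$ we set $D(T)=|\det_\R T|^{1/\delta}$, where $\det_\R$
is the determinant of the underlying real linear map. The function $D$ is
multiplicative and equals $1$ on the isometries of any nondegenerate Hermitian form. If
$T$ has columns $t_0,\dots,t_k$, then the Gram--Schmidt process gives
\begin{equation}\label{GS}
D(T)=\prod_{i=0}^k\dist\big(t_i,\operatorname{span}(t_0,\dots,t_{i-1})\big),
\end{equation}
with Euclidean distances on the right.

{\bf More notation.} The measure of a set $E$ is $|E|$, its indicator is $\chi_E$, and
$L^{p,r}$ is the Lorentz space. Positive constants $c$, $C$ depend only on $\F$, $n$,
$k$, and the exponents. We write $a\approx b$ if $cb\le a\le Cb$.

\subsection{Totally Geodesic Submanifolds}

Let $V\subset\F^{n+1}$ be a subspace of dimension $k+1$ containing a vector with
$[x,x]>0$. The form has signature $(1,k)$ on $V$ and is negative definite on $V^\perp$.
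The points of $X_n$ lying in $V$ form a totally geodesic submanifold $\xi$ isometric to
$X_k$. We write $V=V_\xi$, and $\Xi$ denotes the manifold of all such $\xi$. For
$\F=\R$ these are all the complete $k$-dimensional totally geodesic submanifolds.

The group $G$ is transitive on the pairs $(x,\xi)$ with $x\in\xi$. Let $d_x\xi$ be the
rotation invariant probability measure on the set of all $\xi$ through $x$. By the
standard duality for homogeneous spaces \cite[Chapter II]{Hel}, the $G$-invariant
measure $d\xi$ on $\Xi$ can be normalized so that
\begin{equation}\label{dual}
\int_\Xi d\xi\int_\xi F(x,\xi)\,dx=\int_{X_n}dx\int_{\xi\ni x}F(x,\xi)\,d_x\xi,
\qquad F\ge0 .
\end{equation}

Let $e_\xi$ be the $[\,,]$-orthogonal projection of $e_0$ onto $V_\xi$, and put
$b(\xi)=[e_\xi,e_\xi]^{1/2}\ge1$. Since $[e_0,x]=[e_\xi,x]$ on $V_\xi$, the point
$o_\xi=e_\xi/b(\xi)$ of $\xi$ satisfies
\begin{equation}\label{pyth}
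|x_0|=b(\xi)\cosh\dist(o_\xi,x),\qquad x\in\xi .
\end{equation}
In particular, $b(\xi)=\cosh\dist(o,\xi)$.

For $y_0,\dots,y_k\in V_\xi$ we set $\Delta(y_0,\dots,y_k)=D(Y)$, where the columns of
$Y$ are the coordinates of the $y_i$ in a $[\,,]$-orthonormal basis of $V_\xi$. This
number depends neither on the basis nor on factors of modulus one in the $y_i$. Thus
$\Delta$ is a well-defined function on $\xi^{k+1}$.

\section{Definition and Basic Properties of the Transform}

\begin{definition}
The totally geodesic Radon transform of a Borel function $f$ on $X_n$ is
\[
Rf(\xi)=\int_\xi f(x)\,dx,\qquad \xi\in\Xi,
\]
whenever $f\ge0$ or the integral converges absolutely.
\end{definition}

By \eqref{dual}, $\int_\Xi Rf\,d\xi=\int_{X_n}f\,dx$ for $f\ge 0$. Hence a change of $f$
on a null set changes $Rf$ only on a null set.

We begin with zonal functions. The next lemma is well known for $\F=\R$ and is the
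counterpart of the formula for zonal functions in \cite[Section 3]{BR}. It involves the
fractional integral
\[
(I_-^\alpha F)(t)=\frac1{\Gamma(\alpha)}\int_t^\infty F(\tau)(\tau-t)^{\alpha-1}\,d\tau .
\]

\begin{lemma}\label{L:zonal}
Let $f(x)=F(|x_0|^2)\ge0$ and $F_1(\tau)=\tau^{\delta/2-1}F(\tau)$. Then
\begin{equation}\label{abel}
Rf(\xi)=\pi^{\delta k/2}\,b(\xi)^{-Q_k}\,(I_-^{\delta k/2}F_1)(b(\xi)^2).
\end{equation}
If $f(x)=|x_0|^{-s}$, $s>Q_k$, then $Rf=A_k(s)\,b^{-s}$. Furthermore, for $\varphi\ge0$,
\begin{equation}\label{distr}
\int_\Xi\varphi(b(\xi))\,d\xi
=\int_{\R^\gamma}\varphi\big(\sqrt{1+|z|^2}\big)\,(1+|z|^2)^{Q_k/2}\,dz .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{pyth} and \eqref{vol},
\[
Rf(\xi)=\int_{\F^k}F\big(b(\xi)^2(1+|u|^2)\big)\,(1+|u|^2)^{(\delta-2)/2}\,du .
\]
This gives the formula for $|x_0|^{-s}$, and the substitution $\tau=b(\xi)^2(1+|u|^2)$
gives \eqref{abel}. Integrating the former over $\Xi$ and using \eqref{A}, we get
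\begin{equation}\label{mom}
\int_\Xi b^{-s}\,d\xi=\frac{A_n(s)}{A_k(s)}
=\int_{\R^\gamma}(1+|z|^2)^{(Q_k-s)/2}\,dz,\qquad s>Q_n .
\end{equation}
Now \eqref{distr} follows from the uniqueness theorem for the Laplace transform.
\end{proof}

\begin{remark}\label{R:exist}
Let $f(x)=|x_0|^{-Q_k}/\log(2|x_0|)$. The integrand in \eqref{abel} behaves like
$1/(\tau\log\tau)$ at infinity, so $Rf\equiv\infty$. On the other hand, $f$ is bounded.
If $Q_k>0$, its decreasing rearrangement is comparable to $t^{-1/p_*}/\log t$ for large
$t$. Thus $f\in L^p$ for all $p_*\le p\le\infty$, and, when $Q_k>0$, $f\in L^{p_*,r}$
for all $r>1$.
\end{remark}

Next we pass to mean values over the submanifolds through a point. Let
$\omega=e_0+e_n$, so that $[\omega,\omega]=0$. The level sets of $|[\omega,x]|$ are the
horospheres centered at $\omega$. Suppose $\omega\notin V_\xi$, which is true for almost
all $\xi$, and let $\omega_\xi$ be the projection of $\omega$ onto $V_\xi$. Then
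\begin{equation}\label{omega}
[\omega_\xi,\omega_\xi]=-[\omega-\omega_\xi,\omega-\omega_\xi]>0 .
\end{equation}
For $x\in\xi$ we define
\[
h(x,\xi)=\frac{|[\omega,x]|}{[\omega_\xi,\omega_\xi]^{1/2}} .
\]
This is the hyperbolic cosine of the distance from $x$ to the point of $\xi$ spanned by
$\omega_\xi$. In other words, the horospheres cut $\xi$ along concentric spheres.

\begin{lemma}\label{L:horo}
For every $x\in X_n$, every $\xi$ with $\omega\notin V_\xi$, and all $s>Q_k$, $t>0$,
\begin{gather}
\int_\xi h^{-s}\,dx=A_k(s),\qquad
\int_{\xi\ni x}h^{\,Q_n-s}\,d_x\xi=\frac{A_k(s)}{A_k(Q_n)},\label{h1}\\
\int_{\xi\ni x}\chi_{\{h>t\}}\,d_x\xi\le C\,t^{-\gamma}.\label{h2}
\end{gather}
\end{lemma}

\begin{proof}
The first equality is the definition of $A_k(s)$. To prove the other statements, write
$\omega=x[x,\omega]+v$ with $v\in x^\perp$. The form $-[\,,]$ is positive definite on
$x^\perp$, and $-[v,v]=|[x,\omega]|^2$. We have $V_\xi=x\F\oplus W$, where $W$ is a
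uniformly distributed $k$-dimensional subspace of $x^\perp$. The vector
$\omega-\omega_\xi$ is the component of $v$ orthogonal to $W$.

By \eqref{omega}, $h^{-2}$ is therefore distributed as the squared length of the
projection of a random unit vector of $\R^{\delta n}$ onto $\R^\gamma$. This is the beta
distribution with parameters $\gamma/2$ and $\delta k/2$, which gives \eqref{h2} and
\[
\int_{\xi\ni x}h^{a}\,d_x\xi=
\frac{\Gamma((\gamma-a)/2)\,\Gamma(\delta n/2)}{\Gamma(\gamma/2)\,\Gamma((\delta n-a)/2)},
\qquad a<\gamma .
\]
It remains to set $a=Q_n-s$ and compare with \eqref{A}.
\end{proof}

The following formula of Blaschke--Petkantschin type extends \eqref{dual} from one point
to $k+1$ points.

\begin{lemma}\label{L:BP}
There is a constant $C>0$ such that for all $g\ge0$,
\begin{equation}\label{BP}
\int_\Xi d\xi\int_{\xi^{k+1}}\Delta(y_0,\dots,y_k)^\gamma\,\prod_{i=0}^kg(y_i)\,dy_i
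=C\Big(\int_{X_n}g\,dx\Big)^{k+1}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega$ be the open set of $(n+1)\times(k+1)$ matrices whose columns
$y_0,\dots,y_k$ form a basis of some $V_\xi$. Left multiplication by $G$ and right
multiplication by $GL(k+1,\F)$ together act transitively on $\Omega$. Consider two
measures on $\Omega$. The first is the Lebesgue measure. The second is
$\Delta^\gamma\,dy_0\cdots dy_k\,d\xi$, where $dy_i$ is the Lebesgue measure on $V_\xi$
in orthonormal coordinates. Both have smooth positive densities and are $G$-invariant.
Right multiplication by $T$ multiplies the first by $D(T)^{\delta(n+1)}$ and the second
by $D(T)^{\delta(k+1)+\gamma}$. These factors are equal, so the two measures are
proportional.

If $[y,y]>0$, let $\rho(y)=[y,y]^{1/2}$ and let $x(y)\in X_n$ be the line through $y$.
By invariance and homogeneity, the map $y\mapsto(x,\rho)$ takes the Lebesgue measure to
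$c\,dx\,\rho^{\delta(n+1)-1}d\rho$. On $V_\xi$ the same holds with $k$ in place of $n$.
Now integrate the function $\prod_i g(x(y_i))\chi_{[1,2]}(\rho(y_i))$, extended by zero
when some $[y_i,y_i]\le 0$, against both measures. Linearly dependent tuples form a null
set, and $\Delta$ is homogeneous of degree one in each $y_i$. The integrals in the
variables $\rho$ thus reduce to constants, and \eqref{BP} follows.
\end{proof}

We end this section with three families of test sets.

\begin{example}\label{E:large}
Let $E=\{|x_0|\le t\}$ with $t$ large, so that $|E|\approx t^{Q_n}$. By \eqref{pyth},
\[
R\chi_E(\xi)\ge c\,(t/b(\xi))^{Q_k}\ge c\qquad\text{if } b(\xi)\le t/2 .
\]
By \eqref{distr}, these $\xi$ form a set of measure $\approx t^{Q_n}$. If $Q_k>0$, then
\eqref{distr} also gives
\[
\|R\chi_E\|_{p_*}^{p_*}\ge c\int_{b\le t/2}(t/b)^{Q_n}\,d\xi\ge c\,|E|\log t .
\]
\end{example}

\begin{example}\label{E:small}
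Let $E$ be the ball of small radius $\varepsilon$ about $o$, so that
$|E|\approx\varepsilon^{\delta n}$. Then $R\chi_E(\xi)\ge c\,\varepsilon^{\delta k}$
whenever $\dist(o,\xi)\le\varepsilon/2$. By \eqref{distr}, this happens on a set of
measure $\approx\varepsilon^\gamma$.
\end{example}

\begin{example}\label{E:plate}
Write $x=(x',x'')\in\F^{k+1}\times\F^{n-k}$. For small $\varepsilon$, let
$E=\{|x_0|\le2,\ |x''|\le\varepsilon\}$, so that $|E|\approx\varepsilon^\gamma$. Let
$V_\xi$ be the graph $x''=Lx'$ of a linear map with $\|L\|\le\varepsilon/3$. If
$x\in\xi$ and $|x_0|\le2$, then $|x'|^2\le7$, and hence $x\in E$. Therefore
$R\chi_E(\xi)\ge c$. The entries of $L$ are local coordinates on $\Xi$, so these $\xi$
form a set of measure $\approx\varepsilon^{\gamma(k+1)}$.
\end{example}

\section{Norm Estimates}

Since $|Rf|\le R|f|$, monotone convergence allows us to assume in all upper estimates
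that $f$ is nonnegative, bounded, and compactly supported.

\subsection{The Case $q=p$}

\begin{proposition}\label{P:diag}
If $1\le p<p_*$, then
\[
\|R\|_{L^p\to L^p}=A_k(Q_n/p)\,A_k(Q_n)^{-1/p}.
\]
If $Q_k>0$, then for every Borel set $E\subset X_n$ and every $\lambda>0$,
\begin{equation}\label{weak}
|\{\xi:R\chi_E(\xi)>\lambda\}|\le C\,\lambda^{-p_*}|E| .
\end{equation}
\end{proposition}

\begin{proof}
Let $s=Q_n/p$. Then $s>Q_k$ and $s(p-1)=Q_n-s$. H\"older's inequality and the first
equality in \eqref{h1} give
\[
Rf(\xi)^p\le A_k(s)^{p-1}\int_\xi f(x)^p\,h(x,\xi)^{Q_n-s}\,dx .
\]
We integrate in $\xi$ and apply \eqref{dual} and the second equality in \eqref{h1}. The
result is
\[
\|Rf\|_p^p\le A_k(s)^pA_k(Q_n)^{-1}\|f\|_p^p .
\]
For the reverse inequality, take $f=|x_0|^{-s}$ with $s>Q_n/p$. By Lemma \ref{L:zonal}
and \eqref{mom}, $\|Rf\|_p^p/\|f\|_p^p=A_k(s)^p/A_k(sp)$. Now let $s\to Q_n/p$.

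To prove \eqref{weak}, observe that for every $t>0$ the ball $\{x\in\xi:h\le t\}$ has
measure at most $C_1t^{Q_k}$. Choose $t$ so that $C_1t^{Q_k}=\lambda/2$. If
$R\chi_E(\xi)>\lambda$, then $\int_\xi\chi_E\,\chi_{\{h>t\}}\,dx>\lambda/2$. By
\eqref{dual} and \eqref{h2}, the integral of the last expression over $\Xi$ is at most
$Ct^{-\gamma}|E|$. Since $1+\gamma/Q_k=p_*$, Chebyshev's inequality gives \eqref{weak}.
\end{proof}

\subsection{The Case $q=(k+1)p$}

The next two lemmas concern a single submanifold, which we identify with $X_k$ by
choosing an orthonormal basis. Let $\mathcal T$ be the set of linear maps $T$ of
$\F^{k+1}$ with $D(T)=1$. For $T\in\mathcal T$, the Euclidean length $|Tx|$ is a
well-defined function on $X_k$. These functions will be our weights.

\begin{lemma}\label{L:weights}
Let $\sigma=Q_k$ if $Q_k>0$, and let $\sigma\in(0,1]$ be arbitrary if $Q_k=0$. Then
\begin{gather}
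|\{x\in X_k:|Tx|\le t\}|\le C\,t^\sigma,\qquad t>0,\label{sub}\\
\int_{X_k}|Tx|^{-s}\,dx\le C,\qquad Q_k<s\le\delta(k+1),\label{neg}
\end{gather}
with constants independent of $T\in\mathcal T$.
\end{lemma}

\begin{proof}
The form $|Tx|^2$ is positive definite. By the spectral theorem, it can be diagonalized
simultaneously with $[x,x]$. After an isometry of $X_k$ we may thus assume that
\[
|Tx|^2=\sum_{i=0}^ka_i|x_i|^2,\qquad a_i>0,\qquad a_0a_1\cdots a_k=1 .
\]
Put $\beta_i=1+a_i/a_0$ for $1\le i\le k$, and $B=\beta_1\cdots\beta_k$. Then
\begin{equation}\label{B}
B\ge1,\qquad a_0^{k+1}B\ge1 .
\end{equation}
In the coordinates \eqref{vol} we substitute $v_i=\beta_i^{1/2}u_i$ and obtain
\[
|Tx|^2=a_0(1+|v|^2),\qquad dx=B^{-\delta/2}\,w(v)\,dv,
\]
where
\[
w(v)=\Big(1+\sum_{i=1}^k|v_i|^2/\beta_i\Big)^{(\delta-2)/2}.
\]
Note that $w\le1$ if $\delta=1$, and $w\le(1+|v|^2)^{(\delta-2)/2}$ if $\delta\ge2$. In
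both cases \eqref{B} yields
\begin{equation}\label{top}
\int_{X_k}\frac{dx}{|Tx|^{\delta(k+1)}}
=(a_0^{k+1}B)^{-\delta/2}\int_{\F^k}\frac{w(v)\,dv}{(1+|v|^2)^{\delta(k+1)/2}}\le C .
\end{equation}

The set in \eqref{sub} is given by $1+|v|^2\le\tau^2$, where, by \eqref{B},
\[
\tau=t\,a_0^{-1/2}\le t\,B^{1/(2k+2)} .
\]
If $\delta\ge2$, its measure is at most
\[
C\,B^{-\delta/2}\,\tau^{Q_k}\le C\,t^{Q_k}\,B^{-1/(k+1)}\le C\,t^{Q_k}.
\]
If $\delta=1$, let $\alpha=k-\sigma$. Then $0\le\alpha\le1$ and $\alpha<k$. The
inequality of the arithmetic and geometric means gives
\[
w(v)\le\Big(\sum_{i=1}^kv_i^2/\beta_i\Big)^{-\alpha/2}
\le B^{\alpha/2k}\prod_{i=1}^k|v_i|^{-\alpha/k}.
\]
The last product is locally integrable and homogeneous of degree $-\alpha$. Hence the
measure in question is at most
\[
C\,B^{-\sigma/2k}\,\tau^\sigma\le C\,t^\sigma\,B^{\sigma/(2k+2)-\sigma/2k}\le C\,t^\sigma .
\]
This proves \eqref{sub}.

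In \eqref{neg}, the part of the integral where $|Tx|\le1$ is dominated by \eqref{top}.
For the other part we apply \eqref{sub} with $\sigma<s$ and get the bound
$C\sum_{j\ge0}2^{-js}2^{(j+1)\sigma}<\infty$.
\end{proof}

We now choose the weight.

\begin{lemma}\label{L:choice}
Let $g\ge0$ be a bounded compactly supported function on $X_k$ with $\int g\,dx>0$.
Then there exists $T\in\mathcal T$ such that
\begin{equation}\label{choice}
\Big(\int_{X_k}g(x)\,|Tx|^\gamma\,dx\Big)^{k+1}
\le C\int_{X_k^{k+1}}\Delta(y_0,\dots,y_k)^\gamma\,\prod_{i=0}^kg(y_i)\,dy_i ,
\end{equation}
where $C=(k+1)^{\gamma(k+1)}$.
\end{lemma}

\begin{proof}
Let $N=k+1$ and $M(T)=\int g(x)|Tx|^\gamma dx$. The function $M$ is continuous and
homogeneous of degree $\gamma$ on the space of all matrices. It is positive for
$T\ne0$, because a proper subspace meets $X_k$ in a null set. Hence $M$ attains its
minimum on the closed set $\mathcal T$. Let $T$ be a minimizer, and let $\nu$ be the
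image of the probability measure $M(T)^{-1}g(x)|Tx|^\gamma dx$ under the map
$x\mapsto\theta=Tx/|Tx|$. Here $x$ is normalized by $x_0>0$.

Let $P$ be the Euclidean orthogonal projection onto a line in $\F^N$. The matrices
$T_t=e^{t(P-I/N)}T$, $t\in\R$, belong to $\mathcal T$, and
\[
\frac d{dt}\Big|_{t=0}|T_tx|^\gamma=\gamma\,|Tx|^\gamma\big(|P\theta|^2-1/N\big).
\]
By minimality, $\int|P\theta|^2d\nu=1/N$.

Given a proper subspace $W$, choose the line orthogonal to $W$. Then
$\dist(\theta,W)\ge|P\theta|\ge|P\theta|^2$. Since $\gamma\ge1$, Jensen's inequality
gives
\begin{equation}\label{far}
\int\dist(\theta,W)^\gamma\,d\nu(\theta)\ge N^{-\gamma}.
\end{equation}
Because $D(T)=1$, formula \eqref{GS} shows that
\[
\Delta(y_0,\dots,y_k)=\prod_{i=0}^k|Ty_i|\,
\dist\big(\theta_i,\operatorname{span}(\theta_0,\dots,\theta_{i-1})\big),
\qquad \theta_i=\frac{Ty_i}{|Ty_i|}.
\]
We integrate successively in $y_k,\dots,y_0$ and use \eqref{far} at each step. It
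follows that the integral on the right-hand side of \eqref{choice} is at least
$M(T)^NN^{-\gamma N}$.
\end{proof}

\begin{proposition}\label{P:crit}
If $(n+1)/(k+1)\le p<p_*$, then
\begin{equation}\label{crit}
\|Rf\|_{(k+1)p}\le C\,\|f\|_p .
\end{equation}
If $Q_k>0$, then \eqref{crit} also holds for $p=p_*$ when $f$ is the indicator of a set.
\end{proposition}

\begin{proof}
Fix $\xi$ with $Rf(\xi)>0$, and let $T$ be given by Lemma \ref{L:choice} for the
restriction of $g=f^p$ to $\xi$. We claim that
\begin{equation}\label{point}
Rf(\xi)^p\le C\int_\xi f(x)^p\,|Tx|^\gamma\,dx .
\end{equation}

Suppose first that $p<p_*$, and put $s=\gamma/(p-1)$. The hypothesis on $p$ is
equivalent to $Q_k<s\le\delta(k+1)$. By H\"older's inequality,
\[
Rf(\xi)^p\le\Big(\int_\xi|Tx|^{-s}\,dx\Big)^{p-1}\int_\xi f(x)^p\,|Tx|^\gamma\,dx ,
\]
and \eqref{point} follows from \eqref{neg}.

Now let $p=p_*$, $f=\chi_E$, and $\lambda=Rf(\xi)$. By \eqref{sub}, we have
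$|Tx|\ge c\lambda^{1/Q_k}$ on a subset of $E\cap\xi$ of measure at least $\lambda/2$.
The integral in \eqref{point} is therefore at least
$c\lambda^{1+\gamma/Q_k}=c\lambda^{p_*}$. This proves the claim.

Combining \eqref{point} with \eqref{choice}, we arrive at
\[
Rf(\xi)^{(k+1)p}\le C\int_{\xi^{k+1}}\Delta(y_0,\dots,y_k)^\gamma\,
\prod_{i=0}^kf(y_i)^p\,dy_i .
\]
This inequality no longer contains $T$, and it is trivially true when $Rf(\xi)=0$. By
Lemma \ref{L:BP}, integration over $\Xi$ gives \eqref{crit}.
\end{proof}

\subsection{Main Results}

\begin{theorem}\label{T:main}
Let $X_n$ be a real, complex, or quaternionic hyperbolic space, $1\le k\le n-1$, and
$1\le p,q\le\infty$. The transform $R$ is bounded from $L^p(X_n)$ to $L^q(\Xi)$ if and
only if
\begin{equation}\label{cond}
p<p_*,\qquad p\le q\le(k+1)p,\qquad \frac np-\frac{n-k}q\le k .
\end{equation}
\end{theorem}

\begin{proof}
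Suppose that $R$ is bounded. Then $p<p_*$ by Remark \ref{R:exist}. Examples
\ref{E:large}, \ref{E:plate}, and \ref{E:small} give, respectively,
\begin{equation}\label{nec}
t^{Q_n/q}\le Ct^{Q_n/p},\qquad
\varepsilon^{\gamma(k+1)/q}\le C\varepsilon^{\gamma/p},\qquad
\varepsilon^{\delta k+\gamma/q}\le C\varepsilon^{\delta n/p}
\end{equation}
for all large $t$ and small $\varepsilon$. These inequalities imply the remaining
conditions in \eqref{cond}.

Conversely, let $1\le p<p_*$, and let $q(p)$ be the largest $q$ allowed by \eqref{cond}.
If $p\ge(n+1)/(k+1)$, then $q(p)=(k+1)p$, and $R:L^p\to L^{q(p)}$ is bounded by
Proposition \ref{P:crit}. Otherwise the point $(1/p,1/q(p))$ lies on the segment joining
$(1,1)$ to $\big(\frac{k+1}{n+1},\frac1{n+1}\big)$. In this case the same conclusion
follows from Propositions \ref{P:diag} and \ref{P:crit} by the Riesz--Thorin theorem.
Finally, $R:L^p\to L^p$ is bounded by Proposition \ref{P:diag}, and H\"older's
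inequality covers all $q$ between $p$ and $q(p)$.
\end{proof}

\begin{theorem}\label{T:end}
Suppose that $Q_k>0$, that is, $(\F,k)\ne(\R,1)$, and let $1\le q\le\infty$.

\noindent{\rm (i)} $R:L^{p_*,1}(X_n)\to L^{q,\infty}(\Xi)$ is bounded if and only if
$p_*\le q\le(k+1)p_*$.

\noindent{\rm (ii)} $R:L^{p_*,1}(X_n)\to L^q(\Xi)$ is bounded if and only if
$p_*<q\le(k+1)p_*$.

\noindent{\rm (iii)} For every $r>1$ there is an $f\in L^{p_*,r}(X_n)$ with
$Rf\equiv\infty$.
\end{theorem}

\begin{proof}
By Propositions \ref{P:diag} and \ref{P:crit}, the norms of $R\chi_E$ in
$L^{p_*,\infty}$ and in $L^{(k+1)p_*}$ are at most $C|E|^{1/p_*}$. Both spaces are
normable, since $p_*>1$. For $f\ge0$,
\[
f=\int_0^\infty\chi_{\{f>t\}}\,dt,\qquad
\|f\|_{p_*,1}\approx\int_0^\infty|\{f>t\}|^{1/p_*}\,dt .
\]
By Minkowski's inequality, $R$ maps $L^{p_*,1}$ boundedly into
$L^{p_*,\infty}\cap L^{(k+1)p_*}$. This intersection embeds in $L^q$ for
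$p_*<q\le(k+1)p_*$, which proves sufficiency in (i) and (ii).

The test functions leading to \eqref{nec} are indicators, and the lower bounds for their
transforms hold on sets of the stated measure. Hence \eqref{nec} with $p=p_*$ is also
necessary for the weak type estimate, and $p_*\le q\le(k+1)p_*$. The logarithm in
Example \ref{E:large} excludes $q=p_*$ in (ii). Statement (iii) is contained in Remark
\ref{R:exist}.
\end{proof}

\begin{remark}
For $Q_k>0$, Proposition \ref{P:crit} shows that every Borel set $E\subset X_n$
satisfies
\[
\int_\Xi|E\cap\xi|^q\,d\xi\le C\,|E|^{k+1},\qquad n+1\le q\le(k+1)p_* .
\]
Small balls show that $q$ cannot be smaller, and large balls show that it cannot be
larger. In the Euclidean space, scaling permits only the value $q=n+1$, which occurs in
Schneider's inequality \cite{Sch}.
\end{remark}

\section{Conclusion}

Theorems \ref{T:main} and \ref{T:end} give all $L^p$--$L^q$ estimates for the transform
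$R$. The admissible points $(1/p,1/q)$ form the quadrilateral with vertices
\[
(1,1),\qquad\Big(\frac{k+1}{n+1},\frac1{n+1}\Big),\qquad
\Big(\frac1{p_*},\frac1{(k+1)p_*}\Big),\qquad\Big(\frac1{p_*},\frac1{p_*}\Big),
\]
with the side $p=p_*$ removed. For the real X-ray transform this side shrinks to the
origin. The curvature of $X_n$ thus affects the answer only through the number $p_*$.

Two questions are not addressed by our method.

\noindent{\bf Problem 1.} Find the best constant in \eqref{crit} for $p>(n+1)/(k+1)$,
and decide whether it is attained. For $\F=\R$ and $p=(n+1)/(k+1)$ this was done in
\cite{Dro}.

\noindent{\bf Problem 2.} Determine the $L^p$--$L^q$ estimates for the other families of
totally geodesic submanifolds in rank one, for instance, for the totally real
submanifolds of the complex hyperbolic space.

\begin{thebibliography}{99}

\bibitem{BeR} C. A. Berenstein and B. Rubin, Radon transform of $L^p$-functions on the
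Lobachevsky space and hyperbolic wavelet transforms, Forum Math. 11 (1999), 567--590.

\bibitem{Bou} J. Bourgain, Estimations de certaines fonctions maximales, C. R. Acad.
Sci. Paris S\'er. I 301 (1985), 499--502.

\bibitem{BR} W. O. Bray and B. Rubin, Radon transforms over lower-dimensional
horospheres in real hyperbolic space, arXiv preprint, 2017.

\bibitem{Bus} H. Busemann, Volume in terms of concurrent cross-sections, Pacific J.
Math. 3 (1953), 1--12.

\bibitem{Ch} M. Christ, Estimates for the $k$-plane transform, Indiana Univ. Math. J.
33 (1984), 891--910.

\bibitem{DDK} P. Datta, A. Deshmukh, and A. Kumar, On certain mapping properties of a
weighted totally geodesic $k$-plane transform on the real hyperbolic space,
arXiv:2610.39502.

\bibitem{Dro} A. Drouot, Existence and non-existence of extremizers for certain
$k$-plane transform inequalities, arXiv:1412.4876.

\bibitem{Dru} S. W. Drury, Generalizations of Riesz potentials and $L^p$ estimates for
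certain $k$-plane transforms, Illinois J. Math. 28 (1984), 495--512.

\bibitem{Gr} P. T. Gressman, On multilinear determinant functionals, Proc. Amer. Math.
Soc. 139 (2011), 2473--2484.

\bibitem{Hel} S. Helgason, Integral Geometry and Radon Transforms, Springer, New York,
2011.

\bibitem{Her} C. Herz, Sur le ph\'enom\`ene de Kunze--Stein, C. R. Acad. Sci. Paris
S\'er. A 271 (1970), 491--493.

\bibitem{KR} A. Kumar and S. K. Ray, End point estimates for Radon transform of radial
functions on non-Euclidean spaces, Monatsh. Math. 174 (2014), 41--75.

\bibitem{Le} D. R. Lewis, Finite dimensional subspaces of $L_p$, Studia Math. 63 (1978),
207--212.

\bibitem{Ob} D. M. Oberlin, Affine dimension: measuring the vestiges of curvature,
Michigan Math. J. 51 (2003), 13--26.

\bibitem{OS} D. M. Oberlin and E. M. Stein, Mapping properties of the Radon transform,
Indiana Univ. Math. J. 31 (1982), 641--650.

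\bibitem{Ru} B. Rubin, Norm estimates for $k$-plane transforms and geometric
inequalities, Adv. Math. 349 (2019), 29--55; arXiv:1801.00186.

\bibitem{Sch} R. Schneider, Inequalities for random flats meeting a convex body, J.
Appl. Probab. 22 (1985), 710--716.

\bibitem{Str} R. S. Strichartz, $L^p$ estimates for Radon transforms in Euclidean and
non-Euclidean spaces, Duke Math. J. 48 (1981), 699--727.

\end{thebibliography}

\end{document}
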